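\documentclass[british]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,mathtools}
\usepackage[hidelinks]{hyperref}
\DeclareMathOperator{\WAP}{WAP}
\DeclareMathOperator{\AP}{AP}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\cT}{\mathcal T}
\newcommand{\bo}{\mathbf o}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\newtheorem{mcor}[mthm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newenvironment{proofof}[1]{\begin{proof}[Proof of #1]}{\end{proof}}
\title{Rigidity of locally compact Eberlein groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
A locally compact group is Eberlein if the matrix coefficients of its unitary representations are uniformly dense in its weakly almost periodic functions. We show that every second countable Eberlein group is sealed, that is, its continuous images in Hausdorff groups are closed. We then prove a converse to Veech's theorem. A group acting non-elementarily on a hyperbolic space with a WPD element is Eberlein if and only if, modulo a compact normal subgroup, it is a simple Lie group of rank one or a boundary $2$-transitive group of tree automorphisms. This determines the Eberlein groups among hyperbolic groups and among CAT(0) groups with a rank one isometry. It also gives non-discrete simple groups for which the Howe--Moore theorem holds on Hilbert spaces and fails on reflexive Banach spaces. The main step constructs a stable invariant metric from a quasimorphism.
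\end{abstract}
\maketitle

\section{Introduction}

In this paper, we ask for which locally compact groups the unitary representations account for all weakly almost periodic functions. The answer is known for connected groups and for connected algebraic groups in characteristic zero. We prove a necessary condition that requires no structure theory, and we give a complete answer for groups of rank one in a broad geometric sense. All locally compact groups are assumed to be second countable.

Write $E(G)$ for the uniform closure of the algebra of matrix coefficients of strongly continuous unitary representations of $G$. It is contained in the algebra $\WAP(G)$ of weakly almost periodic functions, and $G$ is \emph{Eberlein} when the two algebras coincide. Rudin \cite{Rud} and Ramirez \cite{Ram} showed that no noncompact abelian group is Eberlein. Chou \cite{Chou82} extended this to nilpotent groups and to [IN]-groups, which include the discrete groups. In the other direction, Veech \cite{Vee} proved that connected semisimple Lie groups with finite centre are Eberlein.

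Our first result concerns closed images. Following Bader and Leibtag \cite{BL}, we call $G$ \emph{sealed} if its image under any continuous homomorphism to a Hausdorff topological group is closed. Mayer \cite{May} showed that a connected group is Eberlein exactly when it is totally minimal. Leibtag \cite{Lei} showed that a connected affine algebraic group over a local field of characteristic zero is Eberlein exactly when it is sealed. The groups in both classes are \emph{compactification-centric}: each element $s$ of the weakly almost periodic compactification $w(G)$ satisfies $sG=Gs$ \cite{Rup,Lei}.

We isolate an obstruction that makes sense in every group. Roughly, a sequence $g_n\to\infty$ is \emph{thin} if, for the bounded solutions of $xg_n=g_ny$, each of $x$ and $y$ controls the size of the other (Definition~\ref{def:thin}). Along such a sequence the Mautner phenomenon produces no noncompact stabiliser.

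\begin{mthm}\label{mthm:sealed}
Let $G$ be a locally compact group. If $G$ is Eberlein, then no Hausdorff quotient of an open subgroup of $G$ contains a thin sequence, and every open subgroup of $G$ is sealed.

Conversely, if $G$ is compactification-centric and no Hausdorff quotient of $G$ contains a thin sequence, then $G$ is Eberlein.
\end{mthm}

Our main result concerns the scope of Veech's theorem. For a connected noncompact simple Lie group with finite centre, that theorem says that $\WAP(G)=\mathbb C\oplus C_0(G)$. Weakly almost periodic functions are the coefficients of isometric representations on reflexive Banach spaces \cite{Meg}, so this is the reflexive form of the Howe--Moore theorem. Bader and Gelander \cite{BG} extended it to simple algebraic groups over local fields. The unitary Howe--Moore property reaches further: Caprace and Thom \cite{CT} have recently established it for complete Kac--Moody groups of compact hyperbolic type over sufficiently large finite fields.

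We show that, in rank one, Veech's theorem characterises the classical groups. A \emph{standard rank one group} \cite{CCMT} is either an open subgroup of the isometry group of a rank one symmetric space of noncompact type, or a closed noncompact subgroup of $\Aut(T)$ acting $2$-transitively on $\partial T$, where $T$ is a locally finite tree with all degrees at least three. WPD elements are defined as in the work of Bestvina and Fujiwara \cite{BF}, with ``relatively compact'' in place of ``finite'' (Definition~\ref{def:wpd}). We write $\AP(G)$ for the algebra of almost periodic functions.

\begin{mthm}\label{mthm:rigidity}
Let $G$ be a locally compact group admitting a non-elementary action on a hyperbolic space with a WPD element. The following are equivalent:
\begin{enumerate}
\item $G$ is Eberlein.
\item $\WAP(G)=\AP(G)\oplus C_0(G)$.
\item The quotient of $G$ by some compact normal subgroup is a standard rank one group.
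\end{enumerate}
\end{mthm}

Groups satisfying (2) are the minimally weakly almost periodic groups of Chou \cite{Chou80}. The action in Theorem~\ref{mthm:rigidity} need not be proper or cocompact, and $G$ is not assumed to be compactly generated.

\begin{mcor}\label{mcor:geometric}
Conditions \textup{(1)--(3)} are equivalent for every noncompact hyperbolic locally compact group. They are also equivalent for every locally compact group that acts continuously and properly by isometries on a proper \textup{CAT(0)} space and contains a rank one isometry.
\end{mcor}

Thus a closed cocompact automorphism group of a tree $T$ as above is Eberlein exactly when it is $2$-transitive on $\partial T$. The closest result of this kind is due to Caprace, Kalantar and Monod \cite{CKM}, who obtain the standard rank one groups from a type~I hypothesis on hyperbolic groups, using boundary representations. Theorem~\ref{mthm:rigidity} requires functions that do not come from unitary representations, and it separates the two forms of the Howe--Moore theorem.

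\begin{mcor}\label{mcor:km}
Let $G$ be a closed, type-preserving, Weyl-transitive automorphism group of a locally finite building of finite rank, whose type is irreducible, non-spherical and non-affine. Then $G$ is not Eberlein.

Consequently, there are non-discrete topologically simple groups with the Howe--Moore property that admit a strongly continuous isometric representation on a reflexive Banach space which has no nonzero invariant vector and is not mixing.
\end{mcor}

We do not obtain a classification of the Eberlein groups that are neither compactification-centric nor covered by Theorem~\ref{mthm:rigidity} and its corollaries. Sealedness alone cannot be the criterion, since there are infinite discrete sealed groups \cite{KOO}.

The proof of Theorem~\ref{mthm:sealed} follows Chou's strategy \cite{Chou82} of placing large product sets inside a set whose translates are almost disjoint. That strategy needs a thin sequence, and Theorem~\ref{mthm:rigidity} provides none. Its proof starts instead from a Bestvina--Fujiwara quasimorphism $q$ and a ray along which $q$ grows like $t^{0.99}$. Because the slope of $q$ keeps changing, a long segment of a translate of the ray determines its own position on the ray. We join shrinking copies of $G$ along these translates, and use this fact to show that the resulting metric is stable in the sense of Krivine and Maurey \cite{KM}. The construction is flexible enough to prescribe the metric on large product sets. If no suitable quasimorphism exists, we show that $G$ is hyperbolic and transitive on its boundary, and apply the classification of Caprace, Cornulier, Monod and Tessera \cite{CCMT}.

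\section{Preliminaries}

A \emph{length function} on a locally compact group $G$ is a continuous, proper, symmetric and subadditive function $|\cdot|\colon G\to[0,\infty)$ vanishing only at $1_G$. One exists by \cite{Str}. We put $B_R=\{g:|g|\leq R\}$. References to \cite{Lei} use the numbering of its revised version.

\subsection{Weakly almost periodic functions}

By Grothendieck's criterion \cite{Gro}, a bounded continuous function $f$ belongs to $\WAP(G)$ if and only if
\[
        \lim_i\lim_j f(a_ib_j)=\lim_j\lim_i f(a_ib_j)
\]
for all sequences for which both sides exist. We also use the following facts, for which see \cite{Rup} and \cite[\S2]{Lei}. Weakly almost periodic functions are left and right uniformly continuous. The spectrum $w(G)$ of $\WAP(G)$ is a compact semitopological semigroup in which $G$ is open and dense. In any compact semitopological semigroup with a dense subgroup, multiplication is jointly continuous at pairs having one coordinate in that subgroup. The minimal ideal of $w(G)$ is a compact topological group.

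\begin{lemma}\label{lem:permanence}
Hausdorff quotients and open subgroups of Eberlein groups are Eberlein.
\end{lemma}

\begin{proof}
For quotients, see \cite[Lemma~5.11]{Lei}. Let $O\leq G$ be open, and extend $f\in\WAP(O)$ by zero. If one iterated limit of $f(a_ib_j)$ is nonzero, then for some $x\in G$ the elements $a_i$ eventually lie in $Ox$ and the elements $b_j$ eventually lie in $x^{-1}O$. The two limits therefore agree. Thus the extension belongs to $\WAP(G)=E(G)$, and restriction gives $f\in E(O)$.
\end{proof}

For each $n\in\{2,4,8,\ldots\}$, fix a Hadamard matrix $(\varepsilon^n_{ij})_{1\leq i,j\leq n}$. Its entries are $\pm1$ and its operator norm is $\sqrt n$. The following obstruction is classical.

\begin{lemma}\label{lem:hadamard}
Let $f$ be a function on $G$. Suppose that, for infinitely many $n$, there are $x_1,\ldots,x_n,y_1,\ldots,y_n\in G$ with $f(x_iy_j)=\varepsilon^n_{ij}$. Then $f\notin E(G)$.
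\end{lemma}

\begin{proof}
If $f$ is uniformly within $1/2$ of $\langle\pi(\cdot)\xi,\eta\rangle$, then
\[
        \frac{n^2}{2}
        \leq\Bigl|\sum_{i,j}\varepsilon^n_{ij}
        \langle\pi(y_j)\xi,\pi(x_i^{-1})\eta\rangle\Bigr|
        \leq n^{3/2}\|\xi\|\,\|\eta\|.
\]
This fails for large $n$.
\end{proof}

\subsection{Actions on hyperbolic spaces}

Hyperbolic spaces are geodesic, but need not be proper. Let $(X,d)$ be $\delta$-hyperbolic with base point $o$. We write $(x|y)_z$ for the Gromov product and omit the subscript when $z=o$. Besides thinness of triangles and the Morse lemma, we use three standard facts \cite[Chapters~2, 5 and~7]{GH}.
\begin{enumerate}
\item[(H1)] The product $(x|y)_z$ equals $d(z,[x,y])+O(\delta)$. The segments $[z,x]$ and $[z,y]$ stay $O(\delta)$-close up to distance $(x|y)_z$ from $z$.
\item[(H2)] For every $C$ there is $C'$ such that, if $(x_{i-1}|x_{i+1})_{x_i}\leq C$ and $d(x_i,x_{i+1})\geq C'$ for all $i$, then $(x_i|x_k)_{x_j}\leq C+O(\delta)$ whenever $i\leq j\leq k$.
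\item[(H3)] There is $\nu>0$ such that $e^{-\nu(x_0|x_n)}\leq2\sum_{i=1}^ne^{-\nu(x_{i-1}|x_i)}$ for all $n\geq1$ and $x_0,\ldots,x_n\in X$.
\end{enumerate}
The last is the chain inequality used to construct visual metrics.

An \emph{action} of $G$ on $X$ means an isometric action for which
\[
        \|g\|\coloneqq d(o,go)
\]
is bounded on compact subsets of $G$. Two loxodromic elements are \emph{independent} if they have no common fixed point in $\partial X$. The action is \emph{non-elementary} if such a pair exists.

\begin{definition}\label{def:wpd}
A loxodromic element $b$ is \emph{WPD} if, for every $c$ and all sufficiently large $L$, the set
\[
        F(c,L)=\{g\in G:d(o,go)\leq c,\ d(b^Lo,gb^Lo)\leq c\}
\]
is relatively compact.
\end{definition}

\begin{lemma}\label{lem:length}
For every action of $G$ on $X$, there is a length function with $\|g\|=O(1+|g|)$.
\end{lemma}

\begin{proof}
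Start with a length function $|\cdot|_0$. Give $g$ the weight $|g|_0$ if $|g|_0\leq1$, and the weight $|g|_0+\|g\|$ otherwise. Let $|g|$ be the infimum of the total weights of factorisations of $g$. Then $|g|\geq|g|_0$, with equality near $1_G$, so $|\cdot|$ is a length function. In a factorisation of weight $\ell$, the factors of the first kind can be grouped into at most $2\ell+1$ consecutive blocks of weight at most $2$. Hence $\|g\|=O(1+\ell)$.
\end{proof}

We record a standard ping-pong construction in the form we need.

\begin{lemma}\label{lem:schottky}
Let the action be non-elementary and let $b$ be loxodromic. There are a set $\Omega\subseteq G$, a finite set $U\subseteq G$ and a constant $C_0$ with the following properties.
\begin{enumerate}
\item $b^L\in\Omega$ for all large $L$, and $\|g\|\geq2C_0+1$ for $g\in\Omega$.
\item For every $g\in G$, there are $u,u'\in U$ with $ugu'\in\Omega$.
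\item For $g_1,g_2,\ldots\in\Omega$, the points $x_i=g_1\cdots g_io$ satisfy $(x_i|x_k)_{x_j}\leq C_0$ whenever $0\leq i\leq j\leq k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\xi_+$ and $\xi_-$ be the attracting and repelling points of $b$. Put $V_\pm=\{x\in X:(x|\xi_\pm)\geq C\}$. For large $C$, we have $(x|y)\leq C$ on $V_-\times V_+$. Let $\Omega$ consist of the elements $g$ with $go\in V_+$, $g^{-1}o\in V_-$ and $\|g\|\geq C'$. For large $C'$, properties (1) and (3) follow from (H2).

Choose $f_1,f_2\in G$ with $f_1\xi_+\neq f_2\xi_+$ and $f_1\xi_-\neq f_2\xi_-$, and let $n$ be large. The constants below are independent of $g$ and $n$. Given $g$, choose $i$ with $(g^{-1}o|f_i\xi_+)=O(1)$, and put $g'=gf_ib^n$. Then choose $j$ with $(g'o|f_j\xi_-)=O(1)$, and put $g''=b^nf_j^{-1}g'$. Since $(g^{-1}o|f_ib^no)$ and $(g'o|f_jb^{-n}o)$ are bounded, each of
\[
        (g'^{-1}o|b^{-n}o),\qquad
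        (g''^{-1}o|g'^{-1}o),\qquad
        (g''o|b^no)
\]
is at least $\|b^n\|-O(1)$. Hence $g''\in\Omega$ for some $n$ independent of $g$.
\end{proof}

\section{Eberlein groups are sealed}

Fix a length function on $G$.

\begin{definition}\label{def:thin}
Let $\kappa\colon[0,\infty)\to[0,\infty)$ be nondecreasing. An element $g$ is \emph{$(\kappa,R)$-thin} if, for $x,y\in B_R$,
\[
        xg=gy\quad\Longrightarrow\quad
        |x|\leq\kappa(|y|)\ \text{ and }\ |y|\leq\kappa(|x|).
\]
A sequence $g_n\to\infty$ is \emph{thin} if there is $\kappa$ such that, for every $R$, all but finitely many $g_n$ are $(\kappa,R)$-thin.
\end{definition}

Thinness of a sequence does not depend on the length function. In an abelian group, every sequence tending to infinity is thin.

\begin{prop}\label{prop:thin}
If $G$ contains a thin sequence, then $G$ is not Eberlein.
\end{prop}

\begin{proof}
We may assume that $\kappa(r)\geq r$. Put $\kappa'=\kappa\circ\kappa$. For $n=2,4,8,\ldots$ in turn, we choose terms $x_1,\ldots,x_n,y_1,\ldots,y_n$ of the sequence and put $A_n=\{x_iy_j\}$. The $x_i$ are $(\kappa,\kappa(n))$-thin, and their lengths differ pairwise by more than $n+\kappa(n)$. With $m=\max_i|x_i|$, the $y_j$ are $(\kappa,n+2m)$-thin, and their lengths differ pairwise by more than $2n+2m$. We also require that $|y_j|>2n+m+|t|$ for every $t$ in an earlier set $A_{n'}$.

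Suppose that $ux_iy_j=x_{i'}y_{j'}v$ with $u,v\in B_n$. Comparing lengths gives $j=j'$. The element $z=x_{i'}^{-1}ux_i$ lies in $B_{n+2m}$ and satisfies $zy_j=y_jv$, so
\[
        |z|\leq\kappa(|v|)\leq\kappa(n),\qquad |v|\leq\kappa(|z|).
\]
Now $ux_i=x_{i'}z$ forces $i=i'$, and thinness of $x_i$ gives $|u|\leq\kappa(|z|)$ and $|z|\leq\kappa(|u|)$. Put $A=\bigcup_nA_n$. Together with the last requirement on the $y_j$, this shows that, for $t\in A_n$, $t'\in A$ and $u,v\in B_n$,
\begin{equation}\label{eq:sparse}
        ut=t'v\quad\Longrightarrow\quad
        t=t',\quad |u|\leq\kappa'(|v|),\quad |v|\leq\kappa'(|u|).
\end{equation}

Let $A^+\subseteq A$ consist of the products $x_iy_j\in A_n$ with $\varepsilon^n_{ij}=1$, and define
\[
        f(g)=\max\bigl(0,\,1-\inf\{|u|+|v|:g\in uA^+v\}\bigr).
\]
Then $|f(ugv)-f(g)|\leq|u|+|v|$, and $f$ vanishes outside $B_1AB_1$. By \eqref{eq:sparse}, $f$ is $1$ on $A^+$ and $0$ on $A\setminus A^+$. Lemma~\ref{lem:hadamard}, applied to $2f-1$, gives $f\notin E(G)$.

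It remains to check Grothendieck's criterion. If $(a_i)$ or $(b_j)$ has a convergent subsequence, the two limits agree by uniform continuity. Assume that both sequences tend to infinity and that $\lim_i\lim_jf(a_ib_j)\neq0$. Fix a large $i_0$ and let $i\geq i_0$. For all large $j$,
\[
        a_{i_0}b_j=utv,\qquad a_ib_j=u't'v',
\]
with $u,v,u',v'\in B_1$ and $t,t'\in A$ depending on $j$. Thus
\[
        (u'^{-1}a_ia_{i_0}^{-1}u)\,t=t'\,(v'v^{-1}).
\]
Since $t\to\infty$ as $j\to\infty$, equation \eqref{eq:sparse} gives $|a_ia_{i_0}^{-1}|\leq2+\kappa'(2)$. This contradicts $a_i\to\infty$. The other iterated limit vanishes by the symmetric argument, so $f\in\WAP(G)$.
\end{proof}

We obtain thin sequences from the following criterion.

\begin{lemma}\label{lem:relation}
Let $g_i\to\infty$ be a net in $G$, and let $\Delta\leq G\times G$ be a closed subgroup on which both coordinate projections are proper. Suppose that $(x,y)\in\Delta$ whenever, along a subnet, $x_ig_i=g_iy_i$ with $x_i\to x$ and $y_i\to y$. Then $G$ contains a thin sequence.
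\end{lemma}

\begin{proof}
Put
\[
        \kappa(r)=1+\max\{|x|+|y|:(x,y)\in\Delta,\ \min(|x|,|y|)\leq r+1\}.
\]
For each $R$, compactness of $B_R\times B_R$ shows that $g_i$ is eventually $(\kappa,R)$-thin. For each $n$, choose a $(\kappa,n)$-thin term of length at least $n$.
\end{proof}

\begin{cor}\label{cor:sealed}
Suppose that no Hausdorff quotient of $G$ contains a thin sequence. Then every continuous homomorphism $\varphi$ from $G$ to a Hausdorff group induces a topological isomorphism of $G/\ker\varphi$ onto a closed subgroup.
\end{cor}

\begin{proof}
We may assume that $\varphi$ is injective. If it is not an embedding, there is a net $(g_i)$ avoiding a neighbourhood of $1_G$ with $\varphi(g_i)\to1$. This net has no cluster point, so $g_i\to\infty$. If $x_ig_i=g_iy_i$ with $x_i\to x$ and $y_i\to y$, then $\varphi(x)=\varphi(y)$. Lemma~\ref{lem:relation}, with $\Delta$ the diagonal, gives a contradiction. Finally, a locally compact subgroup of a Hausdorff group is closed.
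\end{proof}

\begin{proofof}{Theorem~\ref{mthm:sealed}}
The first assertion follows from Lemma~\ref{lem:permanence}, Proposition~\ref{prop:thin} and Corollary~\ref{cor:sealed}.

For the converse, put $S=w(G)$. Its idempotents are central \cite[Proposition~3.2]{Lei}. For an idempotent $e$, the group of units of $Se$ is a topological group in which $Ge$ is dense. As in \cite[Lemma~5.3]{Lei}, Corollary~\ref{cor:sealed} shows that this group equals $Ge$ and is topologically isomorphic to a quotient of $G$. Being locally compact and dense, it is open in $Se$.

Fix $s\in S$. The compact semigroup $\{t:st=s\}$ has commuting idempotents, and hence a least idempotent $e$. Put $Q=Ge$. The compact monoids
\[
        \{t\in Se:st=s\},\qquad\{t\in Se:ts=s\}
\]
have no idempotent other than their identity $e$. They are therefore groups, and so are compact subgroups of $Q$. Consider the closed subgroup
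\[
        \Delta=\{(x,y)\in Q\times Q:xs=sy\}.
\]
Its projections have compact kernels, and they are onto because $sG=Gs$. By the open mapping theorem they are proper. If $s\notin Q$, take a net in $Q$ converging to $s$. It tends to infinity in $Q$, and by joint continuity it satisfies the hypothesis of Lemma~\ref{lem:relation}. This is impossible, so $s\in Ge$.

Thus $S$ is the disjoint union of the locally compact groups $Ge$, each open in $Se$, with $e$ central. These are the only facts used in the proof of \cite[Proposition~5.8]{Lei}. That proof shows that the regular representations of the groups $Ge$ separate the points of $S$, so $G$ is Eberlein.
\end{proofof}

\section{Quasimorphisms obstruct the Eberlein property}

Let $G$ act on a hyperbolic space $X$. We call a homogeneous quasimorphism $q\colon G\to\mathbb R$ \emph{controlled} if $q(g)=O(1+\|g\|)$. In this section, we prove the following theorem.

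\begin{theorem}\label{thm:quasimorphism}
Suppose that the action is non-elementary, has a WPD element, and admits a nonzero controlled quasimorphism. Then $G$ is not Eberlein.
\end{theorem}

Throughout the section, $b$ is a WPD element, $q\neq0$ is controlled with defect $D$, and $|\cdot|$ is as in Lemma~\ref{lem:length}. We put $\theta=0.99$. For positive quantities, $A\gtrsim B$ means $B=O(A)$.

\subsection{A ray with decreasing slope}

\begin{lemma}\label{lem:ray}
There are a set $\cT=\{0=t_0<t_1<\cdots\}$, with $1\leq t_{i+1}-t_i=O(1)$, and elements $(\gamma_t)_{t\in\cT}$ of $G$, with $\gamma_0=1_G$ and $\|\gamma_t\|=t$, such that the following hold.
\begin{enumerate}
\item $d(\gamma_so,\gamma_to)=|t-s|+O(1)$ and $|\gamma_s^{-1}\gamma_t|=O(|t-s|)$.
\item $q(\gamma_t)=t^\theta+O(1)$.
\item For every $c$, there are $L_c$ and a compact set $K_c\subseteq G$ such that
\[
        |s'-s|\geq L_c,\quad
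        d(g\gamma_so,\gamma_to)\leq c,\quad
        d(g\gamma_{s'}o,\gamma_{t'}o)\leq c
        \quad\Longrightarrow\quad
        \gamma_t^{-1}g\gamma_s\in K_c.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\Omega$ and $C_0$ from Lemma~\ref{lem:schottky}, and let $C_1$ be large in terms of $C_0$ and $\delta$. Fix $L$ such that $b^L\in\Omega$ and $F=F(2C_1+2,L)$ is relatively compact. By Lemma~\ref{lem:schottky}(2), $q$ is unbounded above and below on $\Omega$. Choose $a_\pm\in\Omega$ with $\pm q(b^La_\pm)>D+1$.

Given $\gamma_t$, let the next element be $\gamma_tb^La_+$ if $q(\gamma_t)\leq t^\theta$, and $\gamma_tb^La_-$ otherwise. Index it by its displacement $\|\cdot\|$. Lemma~\ref{lem:schottky} gives (1) and the bounds on the gaps. The increments of $t_i^\theta$ tend to zero. Hence $q(\gamma_t)-t^\theta$ changes by bounded steps, which are eventually positive when it is nonpositive and negative when it is positive. This proves (2).

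For (3), put $k=\gamma_t^{-1}g\gamma_s$. Consider the chain of orbit points from $o$ to $\gamma_s^{-1}\gamma_{s'}o$ traced by the letters $b^L$ and $a_\pm$. If $L_c$ is large, it contains adjacent points $wo$ and $wb^Lo$ at distance more than $c+C_1$ from both ends, with $w$ in a finite set depending only on $c$. By Lemma~\ref{lem:schottky}(3) and thinness of quadrilaterals, the points $kwo$ and $kwb^Lo$ lie within $C_0+O(\delta)$ of $[o,\gamma_t^{-1}\gamma_{t'}o]$. Their distances from $o$ are bounded in terms of $c$. By (H1), they therefore lie within $C_1$ of a segment $[o,\gamma_t^{-1}\gamma_uo]$ with $|u-t|$ bounded in terms of $c$.

There are finitely many such elements $\gamma_t^{-1}\gamma_u$. Fix a segment for each, and cover these segments by finitely many balls of radius one. Each of $kwo$ and $kwb^Lo$ is within $C_1+1$ of the centre of one of the balls. If $k$ and $k_0$ give the same $w$ and the same pair of centres, then $w^{-1}k_0^{-1}kw\in F$. Thus $k$ lies in a finite union of sets $k_0wFw^{-1}$.
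\end{proof}

\subsection{The graph $Y$}

Suppose that, for each $t\in\cT$, we are given a set
\[
        \Sigma_t\subseteq\{x\in G:|x|\leq t^{1/2}\}.
\]
These sets will be chosen at the end of the section. Let $Y$ be the graph with vertex set $G\times\cT$ and the following unoriented edges:
\begin{itemize}
\item \emph{vertical} edges from $(g\gamma_s,s)$ to $(g\gamma_t,t)$, for $s<t$, of length $(1+s)^{-0.01}$;
\item \emph{horizontal} edges from $(g,t)$ to $(gx,t)$, for $x\in G$, of length $(1+t)^{-0.1}|x|$;
\item \emph{special} edges from $(g,t)$ to $(gx,t)$, with \emph{label} $x\in\Sigma_t$, of length $10$.
\end{itemize}
Let $d_Y$ be the path pseudometric on the vertex set, which we also denote by $Y$. It is invariant under left multiplication by $G$ and continuous for the product topology. Put $\bo=(1_G,0)$.

For $v=(g,t)$, we call $t$ the \emph{level}, $go$ the \emph{shadow}, $\|v\|\coloneqq\|g\|$ the \emph{norm}, and
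\[
        \omega(v)\coloneqq q(g)-t^\theta
\]
the \emph{offset} of $v$. The \emph{points} of the vertical edge above are the pairs $(g\gamma_u,u)$ with $u\in\cT\cap[s,t]$. By Lemma~\ref{lem:ray}, their offsets are all $q(g)+O(1)$. By the same lemma and the Morse lemma, a geodesic joining two of their shadows stays within $O(1)$ of the set of their shadows. The points of a path are its vertices together with the points of its vertical edges.

A path can be cut at any of its points. If that point has level $u$, cutting increases the total length by at most $(1+u)^{-0.01}$, and neither part is longer than the original path.

\subsection{Paths of bounded length}

Fix $\Lambda>0$. In this subsection, implied constants may depend on $\Lambda$. Let $R$ be sufficiently large in terms of $\Lambda$, and put $H=R^{1/\theta}$.

Call a path \emph{$R$-tame} if it starts at $\bo$, has length at most $\Lambda$, and
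\[
        |\omega(v)|\leq R+\|v\|
\]
for each of its points $v$. Since $q$ is controlled, a point of norm at most $r$, where $r\geq R$, then has level $O(r^{1/\theta})$. We will see that tameness is automatic.

We divide a path into \emph{pieces}. These are its vertical edges and its \emph{horizontal pieces}, the maximal subpaths without vertical edges. A horizontal piece may be a single vertex, so the two kinds alternate. The \emph{depth} of a piece is the least norm of its points.

\begin{lemma}\label{lem:count}
For $r\geq R$, an $R$-tame path has $O(r^{0.01/\theta})$ pieces of depth at most $r$. If $(g,t)$ and $(g',t)$ are vertices of a horizontal piece of depth at most $r$, then $|g^{-1}g'|$ and $d(go,g'o)$ are $O(r^{0.51})$.
\end{lemma}

\begin{proof}
A vertical edge with a point of level $O(r^{1/\theta})$ has length $\gtrsim r^{-0.01/\theta}$. Every piece of depth at most $r$ is such an edge, is followed by one, or is the last piece. This gives the count. In a horizontal piece of level $t$, we have $|g^{-1}g'|\leq\Lambda(1+t)^{0.1}+\Lambda t^{1/2}$, and $1/(2\theta)<0.51$.
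\end{proof}

Consider one or two $R$-tame paths. By Lemma~\ref{lem:count}, those depths of pieces and norms of vertices that lie in $[R,2R]$ are covered by $O(H^{0.01})$ intervals of length $O(R^{0.51})$. Since $R=H^{0.99}$, we can choose an interval
\[
        [r_0,r_0+4W]\subseteq[R,2R],\qquad W\gtrsim H^{0.98},
\]
containing none of them. Call a piece \emph{inner} if its depth is less than $r_0$, and \emph{outer} otherwise. All vertices of an inner horizontal piece have norm less than $r_0$, because $R^{0.51}=o(W)$.

An \emph{excursion} is a maximal run of outer pieces. It begins and ends with a horizontal piece. It is preceded by an inner vertical edge, and it is followed by one unless it ends the path.

\begin{lemma}\label{lem:excursion}
If $x$ and $x'$ are the shadows of the first and last vertices of an excursion, then $(x|x')\geq r_0+3W$.
\end{lemma}

\begin{proof}
Put $r_1=r_0+4W$. The shadows of the two ends of a piece of depth $r\geq r_1$ have Gromov product at least $r-O(r^{0.51})$. This follows from (H1) for a vertical edge, and from Lemma~\ref{lem:count} for a horizontal piece. There are $O(r)$ pieces of depth at most $r+1$. By (H3), for some constant $C$,
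\[
        e^{-\nu(x|x')}
        \leq C\sum_{k\geq0}(r_1+k)\,e^{-\nu(r_1+k-C(r_1+k)^{0.51})}
        \leq e^{-\nu(r_1-O(R^{0.51}))}.
\]
The assertion follows since $R^{0.51}=o(W)$.
\end{proof}

The next lemma is the central step. It says that two vertical edges leaving a ball in the same direction do so at almost the same level.

\begin{lemma}\label{lem:gate}
Let $E$ and $E'$ be inner vertical edges of the given paths, having endpoints with shadows $x$ and $x'$ respectively. Suppose that $(x|z)$ and $(x'|z)$ are at least $r_0+3W$ for some $z\in X$. Then there are points $(g,s)$ of $E$ and $(g',t)$ of $E'$, of norm $O(R)$ and level $O(H)$, such that
\[
        |g^{-1}g'|=O(1),\qquad
        |s-t|=O(H^{0.03}),\qquad
        s\gtrsim H^{0.98}.
\]
\end{lemma}

\begin{proof}
Let $z_1$ and $z_2$ be the points of $[o,z]$ at distances $r_0+W$ and $r_0+2W$ from $o$. They lie within $O(\delta)$ of $[o,x]$. The edge $E$ has a point whose shadow $p$ satisfies $d(o,p)<r_0$. By thinness of the triangle $o,p,x$, the points $z_i$ lie within $O(\delta)$ of $[p,x]$. Hence $E$ has points $(g_i,s_i)$ with $d(g_io,z_i)=O(1)$. Similarly, $E'$ has points $(g_i',s_i')$ with $d(g_i'o,z_i)=O(1)$. All four levels are $O(H)$ by tameness.

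Exchanging the indices if necessary, assume that $s_1<s_2$, and put $h=s_2-s_1$. Lemma~\ref{lem:ray}(1) gives
\[
        h=W+O(1),\qquad |s_2'-s_1'|=h+O(1).
\]
Lemma~\ref{lem:ray}(3) gives $|g_i^{-1}g_i'|=O(1)$. In particular $q(g_i)=q(g_i')+O(1)$. As the offset varies by $O(1)$ along each edge, we obtain
\[
        s_2^\theta-s_1^\theta=(s_2')^\theta-(s_1')^\theta+O(1).
\]
The left-hand side is $\gtrsim hH^{\theta-1}\gtrsim H^{0.97}$. Thus $s_2'>s_1'$, and so $s_2'=s_1'+h+O(1)$. Consequently, the function $\phi(u)=(u+h)^\theta-u^\theta$ satisfies $\phi(s_1)=\phi(s_1')+O(1)$. For $0<u=O(H)$,
\[
        -\phi'(u)\geq\theta(1-\theta)\,h\,(u+h)^{\theta-2}
        \gtrsim H^{0.98-1.01}=H^{-0.03}.
\]
It follows that $|s_1-s_1'|$, and hence $|s_2-s_2'|$, is $O(H^{0.03})$. The points $(g_2,s_2)$ and $(g_2',s_2')$ have the required properties, since $s_2\geq h$.
\end{proof}

\begin{lemma}\label{lem:offset}
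Let an $R$-tame path end at $v=(g,t)$, with $\|v\|<R$. Then $|g|=O(H^2)$ and
\[
        \omega(v)=\sum\pm q(x)+O(H^{0.1}),
\]
where $x$ runs over the labels of some of the special edges of the path, all of level $O(H)$. In particular, $\omega(v)=O(R^{0.51})$.
\end{lemma}

\begin{proof}
The first and last pieces are inner, so each excursion lies between two inner vertical edges $E$ and $E'$. By Lemma~\ref{lem:excursion}, we may apply Lemma~\ref{lem:gate} to them, with $z$ the shadow of the last vertex of the excursion. Replace the part of the path between the two resulting points by a jump.

We now pass from $\bo$ to $v$ in $O(H^{0.01})$ steps, all between points of level $O(H)$. Each step is a jump, a part of a vertical edge, or an inner horizontal piece. Each multiplies the group coordinate by an element of length $O(H)$. This bounds $|g|$.

A jump changes the offset by $O(H^{0.03})$, and a vertical step changes it by $O(1)$. A run of consecutive horizontal edges of total length $\ell$ multiplies the group coordinate by an element of length $O(\ell H^{0.1})$, so it changes the offset by $O(1+\ell H^{0.1})$. A special edge with label $x$ changes it by $\pm q(x)+O(1)$. There are at most $\Lambda/10$ special edges, and hence $O(H^{0.01})$ maximal runs in the inner pieces. Summing gives the formula. The last assertion follows from $q(x)=O(H^{1/2})$.
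\end{proof}

\begin{prop}\label{prop:tame}
For all $R$ sufficiently large in terms of $\Lambda$, every path from $\bo$ of length at most $\Lambda$ is $R$-tame. Consequently, for every $r$, the set
\[
        \{v\in Y:d_Y(\bo,v)<\Lambda,\ \|v\|\leq r\}
\]
is relatively compact in $G\times\cT$.
\end{prop}

\begin{proof}
Let $A\geq0$ be the maximum of $|\omega(v)|-\|v\|$ over the finitely many points of the path, and let $v$ attain it. Put
\[
        R'=|\omega(v)|+1=A+\|v\|+1.
\]
The part of the path from $\bo$ to $v$ is $R'$-tame, and $\|v\|<R'$. If $R'$ is large enough for Lemma~\ref{lem:offset} to apply, then $R'-1=O((R')^{0.51})$. Hence $R'$, and therefore $A$, is bounded in terms of $\Lambda$. This proves the first assertion. On the displayed set, tameness bounds the level and Lemma~\ref{lem:offset} bounds $|g|$.
\end{proof}

\subsection{Stability}

We now show that every bounded sequence in $Y$ is asymptotically reached through a single point of the metric completion $\overline Y$. Limits in $i$ and $j$ are taken along a fixed nonprincipal ultrafilter.

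\begin{prop}\label{prop:stable}
For every $d_Y$-bounded sequence $(v_i)$, there are $\alpha\geq0$ and $\zeta\in\overline Y$ such that
\[
        \lim_id_Y(y,v_i)=\alpha+d_Y(y,\zeta)\qquad(y\in\overline Y).
\]
Hence, for any two bounded sequences,
\[
        \lim_i\lim_jd_Y(v_i,v_j')=\lim_j\lim_id_Y(v_i,v_j').
\]
\end{prop}

\begin{proof}
Put $\tau(y)=\lim_id_Y(y,v_i)$ and $\alpha=\inf_Y\tau$. We claim that
\begin{equation}\label{eq:type}
        d_Y(y,y')\leq\tau(y)+\tau(y')-2\alpha\qquad(y,y'\in Y).
\end{equation}
If $\lim_i\|v_i\|<\infty$, then $(v_i)$ converges by Proposition~\ref{prop:tame}, and \eqref{eq:type} is the triangle inequality.

Assume that $\lim_i\|v_i\|=\infty$. Choose paths from $y$ and from $y'$ to $v_i$ whose lengths exceed the respective distances by at most $1/i$. Precede them by fixed paths from $\bo$ to $y$ and to $y'$. The resulting paths have length less than some $\Lambda$ independent of $i$. Let $R$ be large, and greater than the norms of all points of the two fixed paths.

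For almost every $i$, we have $\|v_i\|>2R$. Choose one interval $[r_0,r_0+4W]$ for the two paths ending at $v_i$. Each of them then ends with an excursion. The inner vertical edges preceding these excursions do not belong to the fixed paths. By Lemma~\ref{lem:excursion}, Lemma~\ref{lem:gate} applies to these two edges, with $z$ the shadow of $v_i$. It gives points $u_i=(g,s)$ and $u_i'=(g',t)$. Joining them through $(g\gamma_s^{-1}\gamma_t,t)$, by a vertical and a horizontal edge, we obtain
\[
        d_Y(u_i,u_i')=O(H^{-0.0098})+O(H^{-0.098}H^{0.03})=O(H^{-0.0098}).
\]
Cutting the two paths at $u_i$ and $u_i'$ also costs $O(H^{-0.0098})$. Therefore
\[
        d_Y(y,u_i)+d_Y(u_i,v_i)\leq d_Y(y,v_i)+\frac1i+O(H^{-0.0098}),
\]
and the same inequality holds with $y'$ in place of $y$.

For fixed $R$, Proposition~\ref{prop:tame} shows that $(u_i)$ converges to some $u\in Y$. Thus $\lim_id_Y(u_i,v_i)=\tau(u)\geq\alpha$. Adding the two inequalities gives
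\[
        d_Y(y,y')+2\alpha\leq\tau(y)+\tau(y')+O(H^{-0.0098}).
\]
Letting $R\to\infty$ proves \eqref{eq:type}.

By \eqref{eq:type}, a minimising sequence for $\tau$ is Cauchy, and its limit $\zeta$ satisfies $d_Y(y,\zeta)\leq\tau(y)-\alpha$. The reverse inequality holds because $\tau$ is $1$-Lipschitz, and the equality extends to $\overline Y$ by continuity. Finally, if $\alpha'$ and $\zeta'$ correspond to $(v_j')$, both iterated limits equal $\alpha+\alpha'+d_Y(\zeta,\zeta')$.
\end{proof}

\begin{proofof}{Theorem~\ref{thm:quasimorphism}}
Fix $a\in G$ with $q(a)>0$. For $n=2,4,8,\ldots$, choose levels $\ell_n\geq2$ with
\[
        \ell_{2n}\geq\ell_n^3,\qquad (n+n^2)|a|\leq\ell_n^{1/4}.
\]
Put $m_n=\lfloor\ell_n^{1/4}\rfloor$ and
\[
        \Sigma_{\ell_n}=\{a^{m_n(i+nj)}:1\leq i,j\leq n,\ \varepsilon^n_{ij}=1\}.
\]
These elements have length at most $\ell_n^{1/2}$. At all other levels, let $\Sigma_t$ be empty.

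Let $\Phi\colon[0,\infty)\to[-1,1]$ be continuous, equal to $1$ on $[0,12]$ and to $-1$ on $[20,\infty)$. Define the continuous function
\[
        f(g)=\Phi\bigl(d_Y(\bo,g\bo)\bigr).
\]
Then $f(a_ib_j)=\Phi(d_Y(a_i^{-1}\bo,b_j\bo))$. If one of the sequences $(a_i^{-1}\bo)$ and $(b_j\bo)$ tends to infinity for $d_Y$ along the ultrafilter, both iterated limits are $-1$. Otherwise they agree by Proposition~\ref{prop:stable}. Hence $f\in\WAP(G)$.

Let $n$ be large. Put $\gamma=\gamma_{\ell_n}$ and
\[
        x_i=\gamma a^{m_ni}\gamma^{-1},\qquad
        y_j=\gamma a^{m_nnj}\gamma^{-1}.
\]
By Lemma~\ref{lem:hadamard}, it suffices to show that $f(g)=\varepsilon^n_{ij}$ for $g=x_iy_j$. If $\varepsilon^n_{ij}=1$, the path
\[
        \bo,\quad(\gamma,\ell_n),\quad(g\gamma,\ell_n),\quad(g,0),
\]
whose middle edge is special, has length $12$. Thus $f(g)=1$.

Let $\varepsilon^n_{ij}=-1$, and suppose that a path of length less than $20$ joins $\bo$ to $(g,0)$. It has at most one special edge. Since $\|g\|\leq2\ell_n+O(\ell_n^{1/2})$, we may apply Proposition~\ref{prop:tame} and Lemma~\ref{lem:offset} with $\Lambda=20$ and $R=3\ell_n$. Homogeneous quasimorphisms are conjugation invariant, so
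\begin{equation}\label{eq:final}
        m_n(i+nj)\,q(a)=\omega(g,0)=\chi+O(\ell_n^{0.11}).
\end{equation}
Here either $\chi=0$, or $\chi=\pm q(x)$ for some $x\in\Sigma_t$ with $t=O(\ell_n^{1/\theta})$. In the latter case $t<\ell_{2n}$, so $t\leq\ell_n$.

If $t<\ell_n$, then $t\leq\ell_n^{1/3}$ and $\chi=O(\ell_n^{1/6})$. If $t=\ell_n$, then $\chi=\pm m_n(i'+nj')q(a)$ with $(i',j')\neq(i,j)$. In every case, $\chi$ differs from the left-hand side of \eqref{eq:final} by at least $m_nq(a)\gtrsim\ell_n^{1/4}$. This is a contradiction. Hence $d_Y(\bo,g\bo)\geq20$ and $f(g)=-1$.
\end{proofof}

\section{Eberlein groups of rank one}

We now identify the groups to which Theorem~\ref{thm:quasimorphism} does not apply, and then deduce Theorem~\ref{mthm:rigidity} and its corollaries.

\subsection{Groups without controlled quasimorphisms}

Two loxodromic elements are \emph{equivalent} if, for some constant $B$, arbitrarily long segments of a quasi-axis of the first can be mapped by elements of $G$ into the $B$-neighbourhood of a quasi-axis of the second, preserving orientation. We use two published results.

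First, if a non-elementary action has two independent inequivalent loxodromic elements, then one of the counting quasimorphisms of Bestvina and Fujiwara is unbounded \cite[Theorem~1 and its proof]{BF}. By definition these are $O(1+\|g\|)$, so homogenisation gives a nonzero controlled quasimorphism. The result is stated for graphs, and applies to the graph on $X$ that joins points at distance at most one.

Second, a non-amenable hyperbolic locally compact group that is transitive on its boundary is a standard rank one group modulo a compact normal subgroup \cite[Theorem~8.1]{CCMT}.

For proper actions, dichotomies of the following kind are due to Hamenst\"adt \cite{Ham} and to Caprace and Fujiwara \cite[Theorem~1.8]{CF}. Here properness has to be proved.

\begin{prop}\label{prop:dichotomy}
Suppose that $G$ acts non-elementarily on $X$ with a WPD element $b$, and that every controlled quasimorphism is zero. Then $G$ is a standard rank one group modulo a compact normal subgroup.
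\end{prop}

\begin{proof}
Take $\Omega$ from Lemma~\ref{lem:schottky}, and let $\lambda>0$ satisfy $\|b^m\|=\lambda|m|+O(1)$. We claim that, for $g_1,\ldots,g_k\in\Omega$, there are $h\in G$ and integers $m_j\geq0$, with $m_0=0$, such that
\begin{equation}\label{eq:straighten}
        d(hg_1\cdots g_jo,\,b^{m_j}o)=O(1),\qquad
        \lambda m_j=\|g_1\cdots g_j\|+O(1)
        \qquad(0\leq j\leq k).
\end{equation}
The constants do not depend on the word.

Repeat the word periodically to obtain a chain $(x_j)_{j\in\mathbb Z}$ of orbit points with $x_0=o$. By Lemma~\ref{lem:schottky}, the product $g_1\cdots g_k$ is loxodromic. It is independent of one of three pairwise independent conjugates of $b$, and is therefore equivalent to $b$. Thus there is $B$ such that, for every $N$, some $h\in G$ maps $x_{-N}$ and $x_N$ to within $B$ of $\langle b\rangle o$, in the correct order. The points $hx_0,\ldots,hx_k$ lie within $C_0+O(\delta)$ of $[hx_{-N},hx_N]$. For large $N$ they are far from its ends, so thinness of quadrilaterals places them within a uniform distance of $\langle b\rangle o$. Multiplying $h$ on the left by a power of $b$ gives \eqref{eq:straighten}.

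Apply \eqref{eq:straighten} to the word $b^L,g,b^L$, where $g\in\Omega$ and $L$ is large. Then $m_1=L+O(1)$ and $m_3=m_2+L+O(1)$. Hence both $h$ and $h'=b^{-m_2}hb^Lg$ belong to $F(c,L)$, with $c$ independent of $L$ and $g$. Fix $L$ such that $F(c,L)$ is relatively compact. From $g=b^{-L}h^{-1}b^{m_2}h'$ and Lemma~\ref{lem:schottky}(2), we obtain a compact set $K$ with
\begin{equation}\label{eq:cartan}
        G=K\{b^m:m\geq0\}K.
\end{equation}

By \eqref{eq:cartan}, the sets $\{g:\|g\|\leq r\}$ are relatively compact, and every segment $[o,go]$ stays within a uniform distance of $Go$. The \v{S}varc--Milnor lemma shows that $G$ is compactly generated and that its orbit map is a quasi-isometric embedding. Thus $G$ is hyperbolic. It is non-amenable, since large powers of two independent loxodromic elements generate a discrete free subgroup. By \eqref{eq:cartan}, each point of $\partial G$ is a limit of elements $k_nb^{m_n}$ with $k_n\to k$ in $K$ and $m_n\to\infty$. It is therefore the image under $k$ of the attracting point of $b$. Hence $G$ is transitive on $\partial G$, and \cite[Theorem~8.1]{CCMT} applies.
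\end{proof}

\subsection{The converse implication}

The next proposition is essentially contained in \cite{Vee} and \cite{BG}. We include the Mautner argument for trees, as our groups need not be simple or linear.

\begin{prop}\label{prop:standard}
If $G$ is a standard rank one group modulo a compact normal subgroup, then $\WAP(G)=\AP(G)\oplus C_0(G)$.
\end{prop}

\begin{proof}
Let $M$ be the minimal ideal of $w(G)$, with identity $e$. It suffices to show that $w(G)=G\cup M$. Indeed, for $f\in C(w(G))$, the function $g\mapsto f(ge)$ is almost periodic, and $s\mapsto f(s)-f(se)$ vanishes on $M$. For a compact normal subgroup $C$, the surjection $w(G)\to w(G/C)$ has the $C$-orbits as its fibres and maps $M$ onto the minimal ideal \cite[Chapter~III, Proposition~1.10]{Rup}. We may therefore assume that $G$ is standard.

Note that $s\in M$ whenever $J=\{g\in G:gs=s\}$ is cocompact. In that case $Gs$ is compact, so it equals $w(G)s$ and meets $M$. In the Lie case, Veech's theorem shows that each $s\in w(G)\setminus G$ is fixed by the identity component, which has finite index.

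Now let $G\leq\Aut(T)$, and let $a\in G$ be hyperbolic with attracting and repelling ends $\xi_+$ and $\xi_-$. By $2$-transitivity, $G=K\{a^n:n\geq0\}K$ for a compact set $K$. It is thus enough to treat a cluster point $s$ of $(a^n)_{n\geq0}$. Put
\[
        N_\pm=\{u\in G:a^{\mp n}ua^{\pm n}\to1_G\},
        \qquad Z=G_{\xi_+}\cap G_{\xi_-}.
\]
By \cite[Proposition~3.4 and Corollary~3.17]{BW}, $N_\pm$ is normal in $G_{\xi_\pm}$ and $G_{\xi_\pm}=N_\pm Z$. Hence $N_\pm$ is transitive on $\partial T\setminus\{\xi_\pm\}$. Joint continuity, applied to $ua^n=a^n(a^{-n}ua^n)$, gives $N_+\leq J$.

If $h_jk_jh_j'\to x$ with $h_j,h_j'\in J$ and $k_j\to1_G$, then $x\in J$. Indeed, for $f\in C(w(G))$, the function $\varphi(g)=f(gs)$ is uniformly continuous and right $J$-invariant. Thus $\varphi(h_jk_jh_j')=\varphi(h_jk_j)\to\varphi(1_G)$, and so $f(xs)=f(s)$.

Choose $k\in N_-$ with $k\xi_+\neq\xi_+$. By transitivity of $N_+$, some $w\in N_+kN_+$ exchanges $\xi_+$ and $\xi_-$. Put
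\[
        k_j=a^jka^{-j},\qquad w_j=a^jwa^{-j},\qquad x_j=w_j^{-1}w_{j+1}.
\]
Then $k_j\to1_G$ and $N_+k_jN_+=N_+w_jN_+$. Each $x_j$ belongs to $Z$ and acts on the axis of $a$ as $a^{-2}$ does. A subsequence therefore converges to a hyperbolic element $x\in Z$. Since $x_j$ normalises $N_+$, we have $k_jx_j\in N_+k_{j+1}N_+$. By the preceding paragraph, $x\in J$. Finally, $N_+$ can move any vertex onto the axis of $x$. Hence $J$ is cocompact.
\end{proof}

\begin{proofof}{Theorem~\ref{mthm:rigidity}}
Theorem~\ref{thm:quasimorphism} and Proposition~\ref{prop:dichotomy} give $(1)\Rightarrow(3)$. Proposition~\ref{prop:standard} gives $(3)\Rightarrow(2)$. Since $\AP(G)$ and $C_0(G)$ are contained in $E(G)$, we have $(2)\Rightarrow(1)$.
\end{proofof}

\subsection{CAT(0) spaces and buildings}

\begin{proofof}{Corollary~\ref{mcor:geometric}}
The implications $(3)\Rightarrow(2)\Rightarrow(1)$ hold for every group, so assume that $G$ is Eberlein. By Theorem~\ref{mthm:sealed}, no open subgroup of $G$ has a noncompact abelian quotient. In particular, none has a nonzero continuous homomorphism to $\mathbb R$.

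A noncompact amenable hyperbolic group has such a homomorphism on an open subgroup of index at most two. A non-amenable one has a proper non-elementary action on a hyperbolic space \cite{CCMT}. For a proper action every loxodromic element is WPD, so Theorem~\ref{mthm:rigidity} gives the first assertion.

Now let $G$ act properly on a proper CAT(0) space $(X,d)$, and let $b\in G$ have rank one. If an open subgroup of index at most two fixed a point at infinity, that point would be an endpoint of an axis of $b$, and its Busemann character would be nonzero. By \cite[Proposition~3.4]{CF}, $G$ therefore contains two rank one elements with disjoint endpoints.

We use the curtain model $(X,d')$ of Petyt, Spriano and Zalloum \cite[Theorems~B, C and~L, and Proposition~N]{PSZ}. The metric $d'$ is $G$-invariant and satisfies $d'=O(1+d)$, and $(X,d')$ is equivariantly quasi-isometric to a geodesic hyperbolic space. The $d$-geodesics are uniform unparametrised $d'$-quasigeodesics, and rank one isometries are loxodromic for $d'$. The boundary of $(X,d')$ embeds equivariantly in the visual boundary of $X$, so the action on $(X,d')$ is non-elementary.

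It remains to check that $b$ is WPD. Let $\pi$ be the projection to an axis $A$ of $b$, and take $o\in A$. The axis is contracting \cite[Theorem~5.4]{BF09}. Hence there is $C$ such that $[x,y]$ passes within $C$ of $\pi(x)$ whenever $y\in A$ or $d(\pi(x),\pi(y))\geq C$. Suppose that $g$ moves $o$ and $b^Lo$ by at most $c$ for $d'$. Since $[go,o]$ passes near $\pi(go)$, the distance $d'(o,\pi(go))$ is bounded in terms of $c$. As $A$ is quasi-isometrically embedded for $d'$, we get $d(o,\pi(go))\leq c'$, with $c'$ independent of $L$. Likewise $d(b^Lo,\pi(gb^Lo))\leq c'$. For large $L$, the segment $g[o,b^Lo]$ therefore passes within $C+c'$ of $o$. Thus
\[
        d(o,go)\leq C+c'+d(o,b^Lo).
\]
By properness, $b$ is WPD, and Theorem~\ref{mthm:rigidity} applies.
\end{proofof}

\begin{proofof}{Corollary~\ref{mcor:km}}
The group $G$ acts properly on the CAT(0) realisation of the building and contains a rank one isometry \cite[\S5]{CF}. If it were Eberlein, it would be standard modulo a compact normal subgroup, by Corollary~\ref{mcor:geometric}. It would then have a decomposition \eqref{eq:cartan} with $b$ undistorted, so a word ball of radius $r$ would meet $O(r)$ double cosets of a chamber stabiliser. By Weyl-transitivity, these double cosets are indexed by the Weyl group, which would thus have linear growth. This is impossible for an irreducible type that is neither spherical nor affine.

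Take $G$ to be a topologically simple complete Kac--Moody group of compact hyperbolic type over a finite field with at least $11$ elements. It has the Howe--Moore property \cite[Corollary~D]{CT}. Choose $f\in\WAP(G)\setminus E(G)$. It is a coefficient of a strongly continuous isometric representation on a reflexive space $V$ \cite{Meg}. By the Ryll-Nardzewski theorem, $V=V^G\oplus V_0$ with $V_0$ closed and invariant, so $f$ is a constant plus a coefficient of $V_0$. That coefficient does not vanish at infinity, because $\mathbb C\oplus C_0(G)\subseteq E(G)$.
\end{proofof}

\end{document}
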